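\documentclass[preprint,times,nopreprintline]{elsarticle}
\usepackage{amsmath,slashed,booktabs}
\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\ppm}{\,\text{ppm}}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\Br}{\text{Br}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\at}{\tilde\alpha}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sla}{\slashed}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{Leptonic $\tau$ decays at order $\alpha\,m_\tau^2/M_W^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Standard-Model widths for $\tau\to\ell\nu_\tau\bar\nu_\ell$ are now quoted with an intrinsic precision of $1\ppm$, although the radiative correction to the $W$-propagator term, of order $\alpha\,m_\tau^2/M_W^2$, has not been calculated. We derive this correction for $m_\ell=0$, analytically for all bosonic and leptonic loops and real radiation, and as a dispersion integral for the hadronic part. Fermion loops contribute $+19.6(4)\ppm$ and bosonic effects $-20.4\ppm$, so that both gauge-invariant classes are twenty times larger than the quoted precision, but cancel almost completely. Adding the leading logarithms of the next order, we obtain $-0.6(5)\ppm$. With this term included, the estimated theory error of the widths lies below the uncertainty from the Fermi constant.
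\end{abstract}
\end{frontmatter}

\section{Introduction}

The world averages for the leptonic decay modes of the $\tau$ are~\cite{HFLAV}
\begin{equation}
\Br[\tau\to\mu\nu_\tau\bar\nu_\mu]=0.1736(4),\qquad
\Br[\tau\to e\nu_\tau\bar\nu_e]=0.1784(4).
\end{equation}
The most complete Standard-Model (SM) prediction is due to Hoferichter, Lusiani, and Ulrich~\cite{HLU}. It combines the QED corrections in the Fermi theory at one~\cite{KS}, two~\cite{vRS,PC}, and three loops~\cite{FSS} with hadronic vacuum polarization. Apart from the $\tau$ mass and lifetime, its precision is taken to be limited by the Fermi constant $G_F$~\cite{Eberhart}, at $1\ppm$.

Effects beyond the Fermi theory enter this prediction only at tree level, through the $W$-propagator term $\frac35m_\tau^2/M_W^2=293\ppm$~\cite{LY,FGSZ,FMP}. Its radiative correction is represented by multiplying it with the QED factor of the Fermi theory~\cite{HLU,FGSZ}, which gives $-1.2\ppm$. Reference~\cite{FMP} lists the true correction as uncomputed and of order $10^{-6}$, and we know of no later calculation. This estimate cannot be taken for granted, since the correction is enhanced by $\log(M_W^2/m_\tau^2)=7.6$ and by the nine light doublets in the $W$ self-energy.

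In this Letter we calculate the missing order. After fixing the framework in Sec.~\ref{sec:rate}, we derive the weak, photonic, and hadronic contributions in Secs.~\ref{sec:weak}, \ref{sec:phot}, and \ref{sec:had}. Higher-order logarithms are added in Sec.~\ref{sec:LL}, the resulting widths are given in Sec.~\ref{sec:SM}, and we conclude in Sec.~\ref{sec:concl}.

\section{Decay rate beyond the Fermi limit}
\label{sec:rate}

We write $m=m_\tau$, $\rho=m_\ell^2/m^2$, $\bar x=1-x$, and
\begin{align}
\xi&=\frac{m^2}{M_W^2},& L&=-\log\xi,& z&=\frac{M_Z^2}{M_W^2},& h&=\frac{M_H^2}{M_W^2},\notag\\
\kappa&=\frac{G_FM_W^2}{2\sqrt2\pi^2},& w&=1-\frac1z,& g_L&=w-\frac12,& g_R&=w,
\end{align}
with on-shell masses and $\at\equiv\alpha/(4\pi)=\kappa w$. The inclusive width is
\begin{equation}
\label{rate}
\Gamma_\ell=\frac{\Gamma_0}{\delta_{\mu e}}\bigg[F(\rho)+\sum_{i\ge1}H_i^{\tau\ell}\Big(\frac{\hat\alpha}{\pi}\Big)^i
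+\frac35\xi(1-\rho)^5+\frac25\xi^2+\kappa\xi\,C+\Delta_\text{LL}\bigg],
\end{equation}
where $\Gamma_0=G_F^2m^5/(192\pi^3)$. The phase-space factor $F$, the QED coefficients $H_i^{\tau\ell}$, and $\hat\alpha=1/134.701$ are those of Ref.~\cite{HLU}, and the tree-level powers of $\xi$ are from Ref.~\cite{FGSZ}. The value $G_F=1.1663786(6)\times10^{-5}\GeV^{-2}$ is defined in the Fermi theory~\cite{Eberhart}, so that $\delta_{\mu e}=1+\frac35m_\mu^2/M_W^2$ has to be divided out~\cite{FMP}. The new terms are $C$, which multiplies $\kappa\xi=1.3193\ppm$, and the higher-order logarithms $\Delta_\text{LL}$. In both we set $m_e=m_\mu=0$.

For $\tau(p)\to\nu_\tau(k_1)\ell(p')\bar\nu_\ell(k_2)$ let $q=p-k_1$, $Q=k_1+k_2$, $r=k_1-k_2$, $s=q^2/m^2$, $t=Q^2/m^2$, and $u=1-s-t$. We write the one-loop amplitude as the tree amplitude times $1+\kappa\xi A$, so that it contributes $2\,\text{Re}\av A$ to $C$. The average is taken with the Born weight $u(1-u)$,
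\begin{equation}
\label{moments}
\av{s^n}=\av{t^n}=\frac{12}{(n+1)(n+3)(n+4)},\qquad
\av{u^n}=\frac{24}{(n+2)(n+3)(n+4)}.
\end{equation}
Normalizing to $G_F$ amounts to subtracting the short-distance correction at vanishing external momenta and masses~\cite{Sirlin80}, multiplied by the full tree amplitude including its factor $1/(1-\xi s)$. Coupling counterterms and tadpoles then drop out.

After a Fierz transformation the tree amplitude is $V=\bar u_\ell\sla NP_Lu_\tau$, with neutrino current $N^\mu=\langle k_1|\gamma^\mu|k_2]$. Since $\sla NP_L=2|k_1\rangle[k_2|$, the spin-summed interference of any structure with $V$ follows from the replacement $u_\tau\to(\sla p+m)|k_2\rangle$. In units of $m^2$ times the tree amplitude, and for $P=x_2Q+ap+bk_1$, this gives
\begin{align}
\label{proj}
m\,p\cdot N\,\bar u_\ell P_Ru_\tau&\to\chi_s\equiv\frac{s}{2(1-u)},\notag\\
m\,(\bar u_\nu P_Ru_\tau)(\bar u_\ell\sla pP_Lv_\nu)&\to\chi_t\equiv\frac{t}{2(1-u)},\notag\\
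\bar u_\ell\sla P\sla N(\sla P-\sla Q)P_Lu_\tau&\to(x_2+a+b)(\bar x_2t-2a\chi_t),
\end{align}
with $\chi_s+\chi_t=\frac12$ and $\av{\chi_s}=\av{\chi_t}=\frac14$.

We use the 't~Hooft--Feynman gauge and set $M_W=1$ in loop integrals. Terms proportional to $q^\mu$, as well as scalars attached to the $\ell$ line, do not contribute. The integrals needed below are collected in \ref{app:int}.

\section{Weak contributions}
\label{sec:weak}

\subsection{$W$ self-energy}

In terms of the transverse self-energy $\Sigma$, mass renormalization and the normalization to $G_F$ leave
\begin{equation}
\label{SE}
A_\Sigma=s\big[\hat\Sigma(\xi s)-\text{Re}\,\hat\Sigma(1)\big],\qquad
\hat\Sigma(q^2)=\frac{\Sigma(q^2)-\Sigma(0)}{\kappa q^2},
\end{equation}
so that $\Sigma$ is needed only up to a linear function of $q^2$. A doublet with one massive member gives
\begin{equation}
\label{doublet}
\Sigma=-\kappa N_c\int_0^1dx\,(2x\bar xq^2-xm_f^2)\log\big[x(m_f^2-\bar xq^2)\big].
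\end{equation}
Each massless lepton doublet thus contributes $\frac L5+\frac{19}{100}$ to $C$, and the $\tau$ doublet $\frac L5-\frac{17}{75}$. Hence
\begin{equation}
C_\text{lep}=\frac35L+\frac{23}{150},\qquad
C_\text{top}=-\frac95\sum_{n\ge1}\frac{(M_W^2/m_t^2)^n}{n(n+1)(n+3)}.
\end{equation}

The bosonic part is~\cite{Denner}
\begin{equation}
\Sigma=-\kappa\sum_{X=\gamma,Z,H}\Big(c_1q^2+c_2-\frac{c_3}{q^2}\Big)\bar B(q^2),\qquad
\bar B=-\int_0^1dy\,\log\Big(1-\frac{y\bar yq^2}{\bar y+yM_X^2}\Big),
\end{equation}
with coefficients
\begin{equation}
12\,(c_1,c_2,c_3)=
\begin{cases}
(40w,\ 16w,\ 8w),&X=\gamma,\\
\big(\frac{40}z-1,\ \frac{16}z+54-10z,\ (\frac8z+1)(z-1)^2\big),&X=Z,\\
\big(-1,\ 2h-10,\ (h-1)^2\big),&X=H.
\end{cases}
\end{equation}
Writing $\bar B=\beta_1q^2+\beta_2q^4+\dots$ and $\beta=\bar B(1)$, Eq.~\eqref{SE} becomes
\begin{equation}
C_\text{bos}=\frac35\sum_X\big[c_1\beta+c_2(\beta-\beta_1)-c_3(\beta-\beta_1-\beta_2)\big].
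\end{equation}
For the masses in Table~\ref{tab}, the three brackets are $34w/9$, $0.4688$, and $-0.0120$.

\subsection{Vertices}

We define $\Delta_c=\bar y+cy$ and $[f]_c=\int_0^1dy\,f(y)/\Delta_c$. The symbol $\int[dx]$ denotes the integral over the Feynman-parameter simplex, and constants that cancel against $G_F$ are omitted.

For $Z$ exchange between $\tau$ and $\nu_\tau$ the numerator is $\gamma^\alpha(\sla l-\sla q)\gamma^\mu P_L(\sla l+m)\gamma_\alpha\hat g$, where $\hat g=g_LP_L+g_RP_R$. With parameters $x_1,x_2,\lambda$ for $\tau,\nu_\tau,Z$, the relative correction is
\begin{equation}
\kappa z\int[dx]\Big\{-g_L\log\Delta+\frac\xi\Delta\big[g_L\bar x_1(\bar x_2s-2\lambda\chi_s)-2g_R\lambda\chi_t\big]\Big\},
\end{equation}
where $\Delta=\lambda z+\xi x_1(\bar\lambda-x_2s)$. Expanding with Eq.~\eqref{expand} and adding the massless $\ell$ vertex gives
\begin{equation}
A_Z=g_L\Big[f_\tau(s)+f_0(s)+\frac5{12}+\frac s9-\frac23\chi_s\Big]-g_R\chi_t,
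\end{equation}
where the functions $f$ of Eq.~\eqref{f} are taken at $\Delta_0=z$.

In the triangles with two bosons, let $a$ label the boson attached to the $\tau$ and $b$ the one attached to $\nu_\tau$, with momenta $k_a=p-l$ and $k_b=l-k_1$. We set $\theta=1$ for an internal $\tau$ and $\theta=0$ for an internal neutrino. The gauge-boson numerator is
\begin{equation}
\gamma_\beta P_L(\sla l+\theta m)\gamma_\alpha\,\hat c\,
\big[g^{\alpha\beta}(k_a-k_b)^\mu+g^{\beta\mu}(k_b+q)^\alpha-g^{\mu\alpha}(k_a+q)^\beta\big].
\end{equation}
Here $\hat c=c_LP_L+c_RP_R$ equals $-\hat g$, $w$, and $\frac12P_L$ for $(a,b)=(Z,W)$, $(\gamma,W)$, and $(W,Z)$. Replacing the $W$ by its Goldstone boson $\phi$ adds $(1-M_a^2)mP_R(\sla l+m)\gamma^\mu\hat c$ in the first two cases and $\frac12(z-1)m\gamma^\mu\sla lP_R$ in the third. With Feynman parameters $a$, $b$ and $\lambda=a+b$, the relative correction is
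\begin{align}
\label{tri}
&\kappa\int[dx]\Big\{-6c_L\log\Delta-\frac{\xi(n+n_\phi)}{\Delta}\Big\},\qquad
\Delta=aM_a^2+bM_b^2+\xi\big[\bar\lambda(\theta-a)-abs\big],\notag\\
&n=c_L\big[2a^2-a+2(ab-\lambda)(1-s)+(2b+4a\lambda)\chi_t\big]+c_R(3-6\lambda\chi_t),\notag\\
&n_\phi=\begin{cases}(1-M_a^2)\big[c_L+c_Ra(2\chi_t-1)\big],&\theta=1,\\
\frac12(z-1)(a+2b\chi_t),&\theta=0.\end{cases}
\end{align}
The $(H,W)$ triangle has the same form, without the logarithm and with $n+n_\phi\to-\frac12(1+a+2b\chi_t)$. At the $\ell$ vertex only the terms proportional to $s$ survive. We postpone the photon to Sec.~\ref{sec:phot}. All other cases can be Taylor expanded in $\xi$.

The triangles $\phi H$ and $\phi\phi^0$ give $\frac18(E+\frac32-c[1]_c)$ with $c=h,z$, where $E$ is the $\overline{\text{MS}}$ pole at the scale $M_W$. The scalar loops on the external legs give $-\frac1{16}(4E+2-\log hz)$, and the sum is the function familiar from two-Higgs-doublet models~\cite{KT}. Finally, $W$ and $Z$ loops produce the mass-dependent residues $\delta Z_\nu=\kappa\xi/2$ and $\delta Z_\tau^L=\kappa\xi[(g_L^2-g_R^2-1)/3+4g_Lg_R]$.

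Summed over both vertices, the averages are
\begin{align}
\av{A_Z}&=g_L\Big[\frac{209}{600}-\frac3{10}(L+\log z)\Big]-\frac w4,\notag\\
\av{A_{WZ}}&=\frac{[8y\bar y-3]_z}{5z}+\frac38\,[12w-1-2wy]_z,\notag\\
\av{A_{\phi Z}}&=\frac{z-1}8\,[2-8w+(1+2w)y]_z,\qquad \av{A_{WH}}=\frac18[5+y]_h,\notag\\
A_\text{scalar}&=\frac18\sum_{c=z,h}\Big(1-\frac{c+1}2[1]_c\Big),\qquad
A_\text{legs}=\frac{g_L^2-g_R^2}6+2g_Lg_R+\frac1{12},
\end{align}
and $C_\text{vert}$ is twice their sum.

\subsection{$WZ$ boxes}

We keep the labels $a$, $b$, $\lambda$, $\theta$, and assign $x_1$ and $x_2$ to the fermions on the $\tau$ and $\ell$ lines. For a $Z$ between $\tau$ and $\ell$, the Fierz-transformed numerator is
$g_L\bar u_\ell[-2g_L\sla l\sla N(\sla l-\sla Q)P_L+4mg_R\,l\cdot NP_R]u_\tau$.
By Eq.~\eqref{proj}, the correction relative to the Fermi amplitude is
\begin{align}
\label{boxt}
&\kappa z\int[dx]\Big\{\frac{2g_L^2}\Delta+\frac\xi{\Delta^2}\big[2g_L^2\bar x_1(\bar x_2t-2a\chi_t)-4g_Lg_Ra\chi_s\big]\Big\},\notag\\
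&\Delta=aM_a^2+bM_b^2+\xi\big[x_1(\theta-a)-x_1x_2t-abs\big].
\end{align}
For a $Z$ between the neutrinos, set $g_L=\frac12$ and $g_R=\theta=0$.

For a $Z$ between $\tau$ and $\bar\nu_\ell$, or between $\nu_\tau$ and $\ell$, the numerator projects onto $2g_L\,l\cdot(U-l)-2\theta g_R\,k_2\cdot(U-l)/(1-u)$, where $U=p-k_2$. With $t\to u$ in $\Delta$, this gives
\begin{equation}
\kappa z\int[dx]\Big\{-\frac{4g_L}\Delta+\frac\xi{\Delta^2}\big[\theta g_R(x_1+2b\chi_s)
-g_L(\lambda u-a+2x_1x_2u+2abs+2ax_1)\big]\Big\}.
\end{equation}
At $\xi=0$ the four boxes sum to $\kappa B$, with $B=z[1]_z(\frac52-5w+w^2)$. Let $\lambda y$ be the parameter of the $Z$. Equation~\eqref{expand} with $\Delta_0=\Delta_z$ then yields
\begin{align}
A_\text{box}={}&-sB+z\int_0^1\frac{dy}{\Delta_z^2}\bigg\{
2g_L^2\Big[f_\tau(t)+\frac34-\frac{5t}{18}+\frac{y\bar ys+y(1-4\chi_t)}6\Big]\notag\\
&+\frac12\Big[f_0(t)-\frac{5t}{18}+\frac{y\bar ys+\bar y(1-4\chi_t)}6\Big]-2g_Lg_Ry\chi_s\notag\\
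&-2g_L\Big[\tilde f_\tau+\tilde f_0+\frac74-\frac{5u}3+y\bar ys\Big]
+g_R\Big[f_R-\frac54+\bar y\chi_s\Big]\bigg\}.
\end{align}
With $Y=z\int_0^1dy\,y\bar y/\Delta_z^2$, the average is
\begin{align}
\frac{C_\text{box}}2={}&\Big(-\frac34+\frac52w-\frac45w^2\Big)\big(L+1-[1]_z\big)
+\frac{107}{1200}-\frac{172}{75}g_L+\frac{47}{50}g_L^2\notag\\
&+w\Big(\pi^2-\frac{253}{24}-\frac w2[\bar y]_z\Big)
+\Big(\frac1{40}-\frac35g_L+\frac{g_L^2}{10}\Big)Y-\frac3{10}B.
\end{align}

These expressions pass three checks. At $\xi=0$, with the photonic diagrams and the omitted constants restored, they reproduce the vertex and box term $\kappa[6-\frac{7-4w}{2w}\log z]$ of $\Delta r$~\cite{Sirlin80}. Applied to the photon vertex, the $\chi_t$ terms give the known one-loop $W$ and $Z$ contributions to $g-2$. In the same application, the mass terms cancel $\delta Z_\tau^L$ at zero momentum transfer.

\section{Photonic contributions}
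\label{sec:phot}

It remains to combine real radiation with the $\gamma W$ box, the $\gamma W$ and $\gamma\phi$ triangles, and the photonic residues. We reduce the infrared-sensitive part to known spectra and calculate two finite remainders.

\subsection{Reduction to vector and tensor currents}

Let $\Pi_\mu=iD_\mu$ and $[\Pi_\mu,\Pi_\nu]=iG_{\mu\nu}$. Eliminating the $W$ at tree level in a photon background gives $\mathcal L=-2\sqrt2G_F(V+O_s/M_W^2)$, where
\begin{equation}
O_s=j_\ell^\mu\big(\Pi^2g_{\mu\nu}+2iG_{\mu\nu}\big)j_\tau^\nu,\qquad
j_\ell^\mu=\bar\ell\gamma^\mu P_L\nu_\ell,\qquad j_\tau^\mu=\bar\nu_\tau\gamma^\mu P_L\tau.
\end{equation}
We use the same symbols for operators and their matrix elements, and define
\begin{equation}
T=\frac1m\bar\ell\sla N\sla QP_R\tau,\qquad \G=\bar\ell\{\sigma\cdot G,\sla N\}P_L\tau.
\end{equation}
After the Fierz transformation the magnetic term equals $\G/2$. We let $\Pi^2$ act with equal weight on both currents and use $\Pi^2\tau=(m^2-\frac12\sigma\cdot G)\tau$, together with its analog for $\bar\ell$. This leads to
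\begin{equation}
O_s=\frac{m^2}2(1-t)V-\bar\ell\sla N\,r\cdot\Pi\,P_L\tau+\frac14\G.
\end{equation}
Because $N\cdot r=N\cdot Q=r\cdot Q=0$, the symmetric part of $N^\mu r^\nu$ has spin two in the rest frame of the neutrino pair. It cannot interfere with $V$ after the integration over the neutrino angles, at any order in QED. The antisymmetric part contributes $\frac14\bar\ell[\sla N\sla r,\gamma^\mu]P_L\Pi_\mu\tau$. By $\sla N\sla r=\sla N\sla Q\gamma_5$ and the Dirac equations, this equals $\frac14m^2(T-tV)$. In the inclusive width we may therefore replace
\begin{equation}
\label{Os}
O_s\to m^2\Big[\Big(\frac12-\frac t4\Big)V-\frac14T\Big]+\frac14\G.
\end{equation}
We apply this four-dimensional identity to tree and real-emission amplitudes only.

The $\Order(\alpha)$ spectra for $V$ and $T$ are the Abelian parts of results for heavy-quark decays~\cite{JK,AAGW}. Their interference with $V$ is, respectively,
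\begin{equation}
2\bar t^{\,2}(1+2t)\Big[1+\frac\alpha\pi\Omega_V\Big],\qquad 6t\bar t^{\,2}\Big[1+\frac\alpha\pi\Omega_T\Big].
\end{equation}
With $\Omega_0=-\pi^2/3-2\,\text{Li}_2(t)-\log t\log\bar t$, one has
\begin{align}
\Omega_V&=\Omega_0-\frac{(5+4t)\log\bar t}{2(1+2t)}-\frac{t(1+t)(1-2t)\log t}{\bar t^{\,2}(1+2t)}+\frac{5+9t-6t^2}{4\bar t(1+2t)},\notag\\
\Omega_T&=\Omega_0-\frac{(2+7t)\log\bar t}{6t}-\frac{t(3-2t)\log t}{3\bar t^{\,2}}+\frac{5-9t}{12\bar t}+1.
\end{align}
In the notation of Ref.~\cite{AAGW}, $\Omega_V=\frac32\omega_9$ and $\Omega_T=\frac32\omega_{79}+1$. The tensor current is renormalized at $\mu=m$, and the last term converts its $\overline{\text{MS}}$ mass prefactor to the pole mass.

Integrated with their Born spectra, $\Omega_V$, $t\,\Omega_V$, and $\Omega_T$ give $\frac{25}8-\frac{\pi^2}2$, $\frac{39}{40}-\frac{3\pi^2}{20}$, and $\frac53-\frac{\pi^2}4$. The currents in Eq.~\eqref{Os} thus change $\Gamma_\ell/\Gamma_0$ by
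\begin{equation}
\label{p1}
\frac\alpha\pi\,\xi\Big(\frac{433}{240}-\frac{3\pi^2}{10}\Big).
\end{equation}

\subsection{Real remainder}

For a photon with momentum $k$ and polarization $\epsilon$, the emission amplitudes are, up to a common charge factor,
\begin{align}
V_\gamma&=\bar u_\ell\Big[\Big(\frac{p\cdot\epsilon}{p\cdot k}-\frac{p'\cdot\epsilon}{p'\cdot k}\Big)\sla N
+\frac{\sla k\sla\epsilon\sla N}{2p'\cdot k}-\frac{\sla N\sla k\sla\epsilon}{2p\cdot k}\Big]P_Lu_\tau,\notag\\
\G_\gamma&=-2\bar u_\ell\{\sla k\sla\epsilon,\sla N\}P_Lu_\tau.
\end{align}
We set $m=1$, $y_1=p\cdot k$, $y_2=p'\cdot k$, and replace $N^\mu N^{*\nu}\to Q^\mu Q^\nu-tg^{\mu\nu}$, so that $\sum|V|^2=\bar t(1+2t)$. The trace gives
\begin{equation}
\sum\text{Re}\,\G_\gamma V_\gamma^*=-8e^2\Big[2t\bar t+(1-2t)y_1-2\bar ty_2+\frac{y_2(y_2-2t)}{y_1}\Big].
\end{equation}
Over the region $0<t<1-2y_1$, $0<y_2<y_1[1-t/(1-2y_1)]$, the bracket integrates to $3/640$. The measure is $dt\,dy_1dy_2/(32\pi^3)$, the Born integral is $1/(16\pi)$, and the interference carries the weight $\xi/2$. The contribution to $\Gamma_\ell/\Gamma_0$ is therefore
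\begin{equation}
\label{p2}
-\frac3{80}\,\frac\alpha\pi\,\xi.
\end{equation}

\subsection{Virtual remainder}

The leading power $B_\gamma^{(0)}$ of the $\gamma W$ box $B_\gamma$ equals the vertex diagram of the Fermi theory plus a constant contained in $G_F$. The SM amplitude is consequently
\begin{equation}
\label{virt}
(1+\xi s)(V+\Lambda_V)+\at\xi RV,\qquad
\at\xi RV=B_\gamma-(1+\xi s)B_\gamma^{(0)}+\at\xi(R_\tau+R_\ell)V.
\end{equation}
Here $\Lambda_V$ is the renormalized one-loop correction to $V$, and $R_{\tau,\ell}$ are the $\Order(\xi)$ terms of the photonic triangles. The form factors of the two currents are~\cite{AAGW,BF}
\begin{equation}
\Lambda_V=-\at\Big[f_\text{IR}V+\frac{\log\bar t}tT\Big],\qquad
\Lambda_T=-\at\big[2V\log\bar t+(f_\text{IR}-\log\bar t)T\big],
\end{equation}
with a common infrared-divergent function $f_\text{IR}(t)$, and $T\to2\chi_tV$. At fixed $t$,
\begin{equation}
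\label{fixedt}
\av s_t=\frac{1-t^2}{2(1+2t)},\qquad \av{2\chi_t}_t=\frac{3t}{1+2t},\qquad
\av{2s\chi_t}_t=\frac{t\bar t}{1+2t}.
\end{equation}
It follows that $s\Lambda_V$ and $(\frac12-\frac t4)\Lambda_V-\frac14\Lambda_T$ have the same average. The first term in Eq.~\eqref{virt} is thus already counted in Eq.~\eqref{p1}. For the second, we find $\av R=-4L-\frac75$ in \ref{app:R}. Adding $2\at\xi\av R$ to Eqs.~\eqref{p1} and~\eqref{p2} gives
\begin{equation}
\label{Cgamma}
C_\gamma=4w\Big(-2L+\frac{16}{15}-\frac{3\pi^2}{10}\Big).
\end{equation}

\section{Hadronic contributions}
\label{sec:had}

Quarks enter only through Eq.~\eqref{SE}. Let $R_q(y)$ be the spin-one $V+A$ spectral function of the charged current of $q=u,c$ at invariant mass squared $ym^2$, normalized to unity for free massless quarks. Then $\text{Im}\,\hat\Sigma=\pi R_q$, and the dispersion relation gives, with principal values understood,
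\begin{equation}
\label{disp}
C_q=2\int_0^\infty dy\,R_q(y)\Big[K(y)-\frac{3/10}{y-1/\xi}\Big].
\end{equation}
In terms of the Born spectrum $W(y)=2\bar y^2(1+2y)$, the kernel is
\begin{equation}
K(y)=\int_0^1ds\,\frac{sW(s)}{y-s}=yW(y)\log\Big|\frac y{1-y}\Big|-1+\frac53y+4y^2-4y^3.
\end{equation}
Equation~\eqref{disp} holds to all orders in QCD. The following evaluation is a model estimate, not an integration of measured spectra.

For $R_u=1$, the regions $y<1$ and $y>1$ contribute $\frac1{12}$ and $\frac3{10}L+\frac{121}{600}=2.489$ to the integral. The factor $1+\alpha_s/\pi$ adds $0.15(2)$ to the latter. For $y<1$ we use the relation to hadronic $\tau$ decays, $d\Br/dy=3S_\text{EW}\Br_e\,WR_u$, with $S_\text{EW}=1.02$. The $\pi\pi^0$ mode, with branching fraction $25.5\%$~\cite{PDG}, is represented by a narrow $\rho$ at $y=0.19$. The other spin-one modes, $27.8\%$ in total, are represented by $R_u=1.1$ for $y>0.29$. This gives $-0.275+0.434=0.16$, compared to $0.09$ for $R_u=1.1$ throughout. Taking the full difference as the error, we obtain $C_u=5.60(15)$.

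The charm threshold lies above $m$. We use Eq.~\eqref{doublet} with $m_c=1.4(2)\GeV$ and add the same $\alpha_s$ term, which gives $C_c=4.60(25)$.

\section{Higher-order logarithms}
\label{sec:LL}

Since the contributions to $C$ largely cancel, we also determine the terms of relative order $\alpha L$. They follow from the evolution of the dimension-eight operators between $M_W$ and $m$, which we write as $dO/d\log\mu^2=-\at\gamma O$:
\begin{equation}
\gamma\,Q^2V=0,\quad \gamma\,m^2V=6m^2V,\quad \gamma\,m^2T=4m^2T,\quad
\gamma\,\G=\frac83\G+\frac{m^2}3(16V+4T).
\end{equation}
The first three relations express current conservation and the running of the mass and the tensor current. The diagonal entry for $\G$ is taken from Ref.~\cite{SV}. Its mass terms arise from closing the photon on the $\tau$ line, where the two orderings in the anticommutator give $-6m^2V$ and $\frac13m^2(2V-4T)$ times $\at\log\mu^2$.

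From Eq.~\eqref{Os}, in units of $m^2V$, we find $\av{\gamma O_s}=4$ and $\av{\gamma^2O_s}=86/3$. The first value confirms the logarithm in Eq.~\eqref{Cgamma} independently.

The logarithms of Secs.~\ref{sec:weak} and~\ref{sec:had} come from fermion bubbles between two dimension-six vertices. They generate $O_s$, $O_t=Q^2V$, $O_m=m^2V$, and $O_u=O_m-O_s-O_t$ with coefficients
\begin{equation}
S_s=3+\frac23g_L,\quad S_t=\frac23g_L^2+\frac16,\quad S_m=\frac{3g_L+g_R}2-g_L^2,\quad S_u=-2g_L.
\end{equation}
The photon couplings of these operators are fixed, because the divergence of a bubble is a Yang--Mills kinetic term in the $s$ and $t$ channels and a scalar kinetic term in the $u$ channel. Their QED evolution is governed by $X_8=4S_s+6S_m+2S_u$.

The dimension-six vertices run as well~\cite{JMS}. Let $n_Z=5-\frac{40}3w$, for three leptons and five quarks. Per unit of $\at\log(M_W^2/\mu^2)$, the quark part of $S_s$ grows by $8$, the neutrino couplings linear in $g_{L,R}$ shift by $\frac23(n_Z-1)$, and the four-lepton coupling $g_L^2$ shifts by $\frac43g_Ln_Z-\frac{22}3g_L^2$. The averaged source $\frac3{10}(S_s+S_t)+\frac25S_u+S_m$ then changes by
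\begin{equation}
X_6=\frac{12}5+\frac{14}{15}(n_Z-1)-\frac{16}{15}g_Ln_Z+\frac{88}{15}g_L^2.
\end{equation}
Including $d\at/d\log\mu^2=\frac{80}9\at^2$ and integrating to second order, the width receives
\begin{equation}
\kappa\xi\,\at L^2(X_6-X_8)+\Big(\frac{86}3+\frac{320}9\Big)\xi\at^2L^2=(-0.28+0.70)\ppm.
\end{equation}
Here the couplings are the $\overline{\text{MS}}$ ones at $M_W$, $w=0.2313$ and $\alpha=1/128.1$. Using them also in the one-loop logarithms shifts the $Z$-exchange terms by $+0.30\ppm$ and the photonic term by $-0.56\ppm$. Altogether,
\begin{equation}
\Delta_\text{LL}=0.16(30)\ppm,
\end{equation}
where the error is our estimate of the subleading two-loop terms.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcrr}
\toprule
& Coefficient of $L$ & $C$ & $\kappa\xi C$ [ppm]\\\midrule
Lepton loops & $3/5$ & $4.727$ & $6.24$\\
Light-quark loops & $3/5$ & $5.60(15)$ & $7.39(20)$\\
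Charm loop & $3/5$ & $4.60(25)$ & $6.07(33)$\\
Top loop & $0$ & $-0.052$ & $-0.07$\\\midrule
Bosonic self-energy & $0$ & $0.780$ & $1.03$\\
Weak vertices & $\frac3{10}-\frac35w$ & $2.325$ & $3.07$\\
$WZ$ boxes & $-\frac32+5w-\frac85w^2$ & $-3.229$ & $-4.26$\\
Photonic & $-8w$ & $-15.304$ & $-20.19$\\\midrule
Total & $\frac35-\frac{18}5w-\frac85w^2$ & $-0.55(29)$ & $-0.73(38)$\\
\bottomrule
\end{tabular}
\caption{Contributions at $\Order(\alpha m_\tau^2/M_W^2)$ for $m_\tau=1.77693\GeV$, $M_W=80.369\GeV$, $M_Z=91.188\GeV$, $M_H=125.2\GeV$, and $m_t=172.6\GeV$~\cite{PDG}. The entries in the second panel refer to the 't~Hooft--Feynman gauge, and only their sum is gauge independent.}
\label{tab}
\end{table}

\section{Standard-Model prediction for $\tau\to\ell\nu_\tau\bar\nu_\ell$}
\label{sec:SM}

Table~\ref{tab} collects the one-loop results. Fermion loops amount to $+19.6(4)\ppm$ and bosonic effects to $-20.4\ppm$. Their cancellation is accidental, as it depends on the number of generations and on the weak mixing angle. The total electroweak correction beyond tree level is
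\begin{equation}
\label{main}
\kappa\xi\,C+\Delta_\text{LL}=-0.57(38)(30)[48]\ppm,
\end{equation}
with hadronic, higher-order, and combined errors. It replaces the $-1.2\ppm$ of the factorized prescription.

For the Fermi-theory part of Eq.~\eqref{rate} we follow Ref.~\cite{HLU}, with two updates from the literature. First, the muon-loop mass correction in the electron channel, found numerically to be $-0.61(1)$ in Ref.~\cite{HLU}, is available analytically from the function $U_C$ in Eq.~(A6) of Ref.~\cite{PC}, which gives $-0.610$. Second, the three-loop coefficients in Eq.~(10) of Ref.~\cite{Eberhart}, based on Refs.~\cite{FSS,FU}, give $H_3^{\tau\ell}=-46.2(1.6)$ for two light leptons. The Fermi-theory terms then sum to $0.9957676$ for $\ell=e$ and $0.9686587$ for $\ell=\mu$, and we obtain
\begin{equation}
\frac{\Gamma_e}{\Gamma_0}=0.9960594(5),\qquad
\frac{\Gamma_\mu}{\Gamma_0}=0.9689453(7)(29).
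\end{equation}

The first error combines Eq.~\eqref{main} with $0.1\ppm$ from $M_W$, $0.1\ppm$ from $H_2^{\tau\ell}$~\cite{HLU}, and an allowance of $0.2\ppm$ for mass and hadronic effects in $H_3^{\tau\ell}$. For $\ell=\mu$ we add $0.4\ppm$ for the neglect of $m_\mu$ in $C$, estimated by applying the tree-level reduction $5\rho$ to either class of corrections. The second error reflects the dependence of $\rho$ on $m_\tau$.

For the same $\Gamma_0$, our central values are lower than those implied by Ref.~\cite{HLU} by $0.3\ppm$ and $0.5\ppm$, including $-1.0\ppm$ from $\delta_{\mu e}$. The present $\tau$ mass limits $\Gamma_0$ to $250\ppm$, so the absolute widths and branching fractions given there are unchanged within their errors.

\section{Conclusions}
\label{sec:concl}

We have calculated the $\Order(\alpha m_\tau^2/M_W^2)$ correction to the leptonic $\tau$ widths, together with the leading logarithms of the next order. This was the only missing order with terms above $1\ppm$, and they reach $\pm20\ppm$. The calculation shows that their sum, Eq.~\eqref{main}, is small, and leaves an estimated theory error of $0.5\ppm$ in the electron channel and $0.7\ppm$ in the muon channel. The largest part of the error in Eq.~\eqref{main} could be reduced by evaluating Eq.~\eqref{disp} with measured $\tau$ spectral functions and a higher-order charm correlator.

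\appendix

\section{Expansions and averages}
\label{app:int}

Let $\Delta=\lambda\Delta_0+\xi\eta(\lambda)$ with $\eta(0)=d$. Define $\ell_d=\log[\Delta_0/(\xi d)]$ and $I[f]=\int_0^1d\lambda\,[f(\lambda)-f(0)]/\lambda$. Splitting the integration range at $\xi\ll\lambda\ll1$ gives, for polynomial $f$ and up to higher powers of $\xi$,
\begin{align}
\label{expand}
\int_0^1d\lambda\,\frac f\Delta&=\frac{f(0)\ell_d+I[f]}{\Delta_0},\qquad
\int_0^1d\lambda\,\frac{\lambda f}{\Delta^2}=\frac{f(0)(\ell_d-1)+I[f]}{\Delta_0^2},\notag\\
\int_0^1d\lambda\,f\Big(\frac\lambda\Delta-\frac1{\Delta_0}\Big)&=-\xi\,\frac{f(0)\,d\,\ell_d+I[f\eta]}{\Delta_0^2},\notag\\
\int_0^1d\lambda\,f\log\frac\Delta{\lambda\Delta_0}&=\xi\,\frac{f(0)\,d\,(\ell_d+1)+I[f\eta]}{\Delta_0}.
\end{align}
We apply these with $x_1=\bar\lambda x$ and $x_2=\bar\lambda\bar x$. The measure is $\bar\lambda\,d\lambda\,dx$ for the $Z$ vertex and $\lambda\bar\lambda\,d\lambda\,dx\,dy$ for the boxes.

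In a channel with invariant $v$, a bubble containing a $\tau$ has $d=x(1-\bar xv)$, and a massless one has $d=-x\bar xv$. We call the corresponding logarithms $\ell_\tau(v)$ and $\ell_0(v)$. Expanding $\log(1-\bar xv)$ and using Eq.~\eqref{moments} and its derivative in $n$, the real parts average to
\begin{align}
\label{f}
f_\tau(t)&=\int_0^1dx\,(2x\bar xt-x)\,\ell_\tau(t),&\av{f_\tau}&=-\frac25L_0-\frac{59}{300},\notag\\
f_0(t)&=\int_0^1dx\,2x\bar xt\,\ell_0(t),&\av{f_0}&=\frac1{10}L_0+\frac{157}{600},\notag\\
\tilde f_\tau&=\int_0^1dx\,(3x\bar xu-2x)\,\ell_\tau(u),&\av{\tilde f_\tau}&=-\frac45L_0-\frac{32}{75},\notag\\
\tilde f_0&=\int_0^1dx\,3x\bar xu\,\ell_0(u),&\av{\tilde f_0}&=\frac15L_0+\frac{49}{100},\notag\\
f_R&=\int_0^1dx\,x\,\ell_\tau(u),&\av{f_R}&=\frac12L_0+\pi^2-\frac{229}{24},
\end{align}
where $L_0=L+\log\Delta_0$. Table~\ref{tab} uses $L=7.6235$, $w=0.22321$, $[1]_z=0.87902$, $[y]_z=0.42103$, $[y\bar y]_z=0.14619$, $Y=0.16561$, $[1]_h=0.62138$, and $[y]_h=0.26537$.

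\section{Photonic virtual remainder}
\label{app:R}

The combination $R$ in Eq.~\eqref{virt} is finite. We therefore keep the numerators four-dimensional and continue only the denominators to $4-2\epsilon$ dimensions, in order to separate hard and soft regions~\cite{BS}. As before, $E$ denotes the $\overline{\text{MS}}$ pole at $M_W$, and $E_m=E+L$.

The box is given by Eq.~\eqref{boxt} with $\kappa z\to\at$, $g_L=g_R=1$, and $M_a=0$. Its hard part is $-\at(E+\frac32)$ at leading power. At $\Order(\at\xi)$, integration over $x_1$, $x_2$, and $a$ leaves
\begin{equation}
\Gamma(2+\epsilon)\int_0^1\frac{db\,\bar b^2}{b^{2+\epsilon}}
\Big[t+\frac{\bar b}3(s-2t-2)+\frac{\bar b^2}{12}(1+2t-4s+2\chi_t)\Big].
\end{equation}
A total power $\bar b^k$ integrates to $k(E+\sum_{j<k}1/j)$. Including the subtraction term $s(E+\frac32)$, we find
\begin{equation}
\label{Rh}
\av{R_\text{hard}}=-\frac{11}{10}E-\frac{37}{20}.
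\end{equation}

In the soft region, the subtracted $W$ propagator inserts the factor $(q-k)^2-q^2=\frac12(D_\tau+D_\ell)+k\cdot r$ into the vertex diagram of the Fermi theory. Here $k$ is the photon momentum and $D_{\tau,\ell}$ are the lepton denominators. The $D_\tau$ term is scaleless. Define $\nu=4a\chi_s-2\bar x_1(\bar x_2t-2a\chi_t)$ and $\zeta=(u-s)/2$. The $D_\ell$ term is
\begin{align}
&\int_0^1da\Big[\bar a^2(E_m+1-2\log\bar a)+\frac12\nu\big|_{x_2=0}(E_m-2\log\bar a)\Big]\notag\\
&\quad=\frac{E_m}3+\frac59+\Big(\chi_s-\frac t2\Big)(E_m+3)+\chi_t\Big(\frac23E_m+\frac{22}9\Big).
\end{align}
With $\Delta=\xi\bar a^2x(1-\bar xt)$, the $k\cdot r$ term is
\begin{align}
&\int[dx]\Big\{(E-\log\Delta)\big[2\bar a\zeta+(1+a)t-2a\chi_t\big]
-\Gamma(1+\epsilon)\frac{\xi\,\bar a\,\zeta\,\nu}{\Delta^{1+\epsilon}}\Big\}\notag\\
&\quad=\frac{2\zeta+2t-\chi_t}3\Big(E_m+2+\frac{\bar t}t\log\bar t\Big)+\frac{4\zeta+7t-5\chi_t}9\notag\\
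&\qquad+\zeta\Big[E_m+\frac73-2\log\bar t-\frac{2(1+\chi_t)}{3t}\log\bar t\Big].
\end{align}
The terms with $\log\bar t$ vanish in the average at fixed $t$, by Eq.~\eqref{fixedt}. With $\av\zeta=1/20$ this leaves
\begin{equation}
\label{Rs}
\av{R_\text{soft}}=\frac45E_m+2.
\end{equation}

The triangles follow from Eq.~\eqref{tri} with $M_a=0$ and $\hat c=w$. At the $\tau$ vertex we apply Eq.~\eqref{expand} to the integral over $0<b<\bar a$, whose logarithm is $L-\log\bar a$. At the $\ell$ vertex only the hard region contributes. The results are
\begin{align}
\label{Rv}
R_\tau&=\Big(-\frac{14}3-s+\frac23\chi_t\Big)L-\frac{20}9-\frac76s+\frac{17}9\chi_t,&
\av{R_\tau}&=-\frac{24}5L-\frac{21}{10},\notag\\
R_\ell&=s\,\Gamma(1+\epsilon)\int[dx]\frac{8ab-2\lambda}{b^{1+\epsilon}}=s\Big(E+\frac{11}6\Big),&
\av{R_\ell}&=\frac3{10}E+\frac{11}{20}.
\end{align}
The poles cancel in the sum of Eqs.~\eqref{Rh}, \eqref{Rs}, and~\eqref{Rv}, and $\av R=-4L-\frac75$.

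\begin{thebibliography}{99}
\bibitem{HFLAV} S.~Banerjee et al.\ (HFLAV), arXiv:2411.18639.
\bibitem{HLU} M.~Hoferichter, A.~Lusiani, and Y.~Ulrich, arXiv:2610.10670.
\bibitem{KS} T.~Kinoshita and A.~Sirlin, Phys.\ Rev.\ 113 (1959) 1652.
\bibitem{vRS} T.~van Ritbergen and R.~G.~Stuart, Nucl.\ Phys.\ B 564 (2000) 343.
\bibitem{PC} A.~Pak and A.~Czarnecki, arXiv:0808.3509.
\bibitem{FSS} M.~Fael, K.~Sch\"onwald, and M.~Steinhauser, Phys.\ Rev.\ D 104 (2021) 016003.
\bibitem{Eberhart} A.~Eberhart et al., arXiv:2607.02657.
\bibitem{LY} T.~D.~Lee and C.~N.~Yang, Phys.\ Rev.\ 108 (1957) 1611.
\bibitem{FGSZ} A.~Ferroglia, C.~Greub, A.~Sirlin, and Z.~Zhang, Phys.\ Rev.\ D 88 (2013) 033012.
\bibitem{FMP} M.~Fael, L.~Mercolli, and M.~Passera, Phys.\ Rev.\ D 88 (2013) 093011.
\bibitem{Sirlin80} A.~Sirlin, Phys.\ Rev.\ D 22 (1980) 971.
\bibitem{Denner} A.~Denner, Fortsch.\ Phys.\ 41 (1993) 307, arXiv:0709.1075.
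\bibitem{KT} M.~Krawczyk and D.~Temes, Eur.\ Phys.\ J.\ C 44 (2005) 435.
\bibitem{JK} M.~Je\.zabek and J.~H.~K\"uhn, Nucl.\ Phys.\ B 314 (1989) 1; A.~J.~Buras and M.~M\"unz, Phys.\ Rev.\ D 52 (1995) 186.
\bibitem{AAGW} H.~H.~Asatryan, H.~M.~Asatrian, C.~Greub, and M.~Walker, hep-ph/0103087.
\bibitem{BF} M.~Beneke and T.~Feldmann, Nucl.\ Phys.\ B 592 (2001) 3.
\bibitem{PDG} S.~Navas et al.\ (Particle Data Group), Phys.\ Rev.\ D 110 (2024) 030001.
\bibitem{SV} E.~V.~Shuryak and A.~I.~Vainshtein, Nucl.\ Phys.\ B 201 (1982) 141; H.~Kawamura, T.~Uematsu, Y.~Yasui, and J.~Kodaira, hep-ph/9603338.
\bibitem{JMS} E.~E.~Jenkins, A.~V.~Manohar, and P.~Stoffer, JHEP 01 (2018) 084; A.~Sirlin, Nucl.\ Phys.\ B 196 (1982) 83.
\bibitem{FU} M.~Fael and J.~Usovitsch, Phys.\ Rev.\ D 108 (2023) 114026.
\bibitem{BS} M.~Beneke and V.~A.~Smirnov, Nucl.\ Phys.\ B 522 (1998) 321.
\end{thebibliography}
\end{document}
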